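\documentclass[12pt,twoside]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\negl}{O(\lambda^{-\infty})}

\begin{document}

\title{Propagation of singularities for a hyperbolic initial value
problem with second order dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
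\maketitle

\begin{abstract}
\noindent
A first order hyperbolic pseudodifferential equation is perturbed by a
second order dissipative term whose Weyl symbol is bounded below. No
flatness, constant rank or transversal ellipticity is assumed. For
smooth symbols we bound the wave front relation of the solution operator
by means of an optimal control problem in phase space. For real analytic
symbols we determine this relation exactly, for every term of order zero
and all but countably many values of the viscosity constant.
Singularities survive only in the largest undamped set that is invariant
under a family of generalized bicharacteristics, and there they spread
along all of these curves.
\end{abstract}

\section{Introduction}

Let $X$ be a compact $n$-dimensional manifold without boundary and $J$ a
bounded open interval. Our subject is the operator
\begin{equation} \label{eq:P}
  P = \partial_z - \ii A(z,x,D_x) + B(z,x,D_x) + R(z,x,D_x)
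\end{equation}
on $J \times X$. Write $\Psi^\mu$ for the classical pseudodifferential
operators of order $\mu$ on half densities on $X$ that depend smoothly
on $z$ in a neighborhood of $\overline J$. The assumptions are as
follows.\\[.5ex]
(i) $A \in \Psi^1$ is selfadjoint, with principal symbol $a$, and
$R \in \Psi^0$ is arbitrary.\\[.5ex]
(ii) $B \in \Psi^2$ is selfadjoint. Its principal symbol $b$ and
subprincipal symbol $b_1$ satisfy $b + b_1 \geq -K$ for some constant
$K \geq 0$.\\[.5ex]
For the exact result we also require\\[.5ex]
(iii) $X$ is real analytic, and $a$, $b$, $b_1$ are real analytic in
$(z,x,\xi)$ for $\xi \neq 0$.\\[.5ex]
Assumption (ii) is the hypothesis of the Fefferman--Phong inequality. It
holds for every real drift diffusion equation with non-negative diffusion
matrix, and for every sum of squares of selfadjoint first order
operators. The problem $Pu = 0$ for $z > z_0$, $u(z_0) = u_0$, is well
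posed. We denote the map $u_0 \mapsto u(z_1)$ by $E(z_1,z_0)$, and we ask
where $u(z_1)$ is singular.

Stolk \cite{Stolk}, motivated by one-way wave equations, treated
dissipative terms of any order $\gamma > 0$ under a flatness condition,
which forces the principal symbol to vanish to order larger than
$2\gamma$ at its zeros. He showed that $E$ is then the solution operator
of $P_0 = \partial_z - \ii A$ composed with a pseudodifferential operator
with leading symbol $\exp(-I)$. Here $I$ is the integral of the
dissipation along a bicharacteristic. For $\gamma = 1$ flatness is not
needed \cite{MS}. In both cases a singularity follows a bicharacteristic
until it is absorbed.

Viscosity and diffusion have $\gamma = 2$, and their symbols usually
vanish to second order only. Singularities then leave the
bicharacteristics, as one sees already for
$\partial_z - \partial_{x_1}^2$ in two space variables. Precise
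propagation theorems are known when the double characteristics form a
manifold with regular symplectic structure, by work of Boutet de Monvel
\cite{BdM2}, Sj\"ostrand \cite{Sj}, Lascar \cite{La} and Grigis
\cite{Gr}. Under Melin's condition there is a pseudodifferential
parametrix \cite{II}. For quadratic symbols, singularities are confined
to the singular space of Hitrik and Pravda-Starov \cite{HPS}, see
\cite{Wa}. For general degenerate differential operators the literature
is mainly about hypoellipticity \cite{Ho67,De,OR} and about the existence
of singular solutions \cite{Am}. We know of no earlier determination of
the wave front relation of $E$ that allows an arbitrary analytic zero
set, with arbitrary degeneracy on it.

Let $Y = (T^*X \setminus 0)/\R_+$. Functions on $Y$ are identified with
homogeneous functions of degree $0$. The Hamilton field
$H_f = \partial_\xi f \cdot \partial_x - \partial_x f \cdot \partial_\xi$
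of a function of degree $1$ is regarded as a vector field on $Y$, and
$\{f,g\} = H_f g$. The bicharacteristics of $P_0$ are the integral curves
of
\[
  L = \partial_z - H_a .
\]
We define a closed set $\WF'(E) \subset Y \times Y$ by saying that
$(\rho_1,\rho_0) \notin \WF'(E)$ if $\chi_1 E \chi_0$ is smoothing for
some $\chi_0,\chi_1 \in \Psi^0$ that are elliptic at $\rho_0$ and
$\rho_1$ respectively. Since $E$ preserves $C^\infty$, we have
$\WF(Eu_0) \subset \WF'(E) \circ \WF(u_0)$.

We first describe what replaces the integral $I$. The dissipation is
measured by the function
\[
  \beta = |\xi|^{-2} (b + b_1^2)
\]
on $J \times Y$, where $|\xi|$ refers to a Riemannian metric. A
non-negative smooth function is locally a finite sum of squares of
$C^{1,1}$ functions. This result of Fefferman and Phong \cite{FP} is
proved in detail in \cite{Gu,Bo}. Using a partition of unity we fix a
decomposition
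\begin{equation} \label{eq:squares}
  b = \sum_j f_j^2 , \qquad F_j = H_{f_j} ,
\end{equation}
with finitely many real $f_j \in C^{1,1}$, homogeneous of degree $1$. The
fields $F_j$ are Lipschitz in $(z,\rho) \in J \times Y$. A
\emph{trajectory} with control $c = (c_j) \in L^2$ is a solution of
\begin{equation} \label{eq:control}
  \frac{\dd \rho}{\dd z} = - H_a + \sum_j c_j(z) F_j .
\end{equation}
For $z_0 < z_1$ and $\tau > 0$ we put
\[
  I_\tau(\rho_1,\rho_0) = \inf \int_{z_0}^{z_1}
    \big( \tfrac14 |c(z)|^2 + \tau \beta(z,\rho(z)) \big) \, \dd z .
\]
The infimum is over the trajectories from $\rho_0$ to $\rho_1$, and it is
$+\infty$ if there are none.

\begin{theorem} \label{th:smooth}
Assume (i) and (ii). If $I_\tau / \log \tau \to \infty$ as
$\tau \to \infty$, uniformly in a neighborhood of $(\rho_1,\rho_0)$, then
$(\rho_1,\rho_0) \notin \WF'(E(z_1,z_0))$.
\end{theorem}

The main result does not involve the choice (\ref{eq:squares}).
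Conjugation of $P$ by an elliptic operator with symbol $\e^{-\phi}$,
where $\phi \in C^\infty(\overline J \times Y)$ is real, replaces $a$ by
$a - \{b,\phi\}$. It does not change wave front sets. So no one of the
vector fields
\begin{equation} \label{eq:generalized}
  L + H_{\{b,\phi\}}
\end{equation}
is preferred to the others. We call their integral curves
\emph{generalized bicharacteristics}. The \emph{undamped set}
$\Sigma \subset J \times Y$ is the largest subset of $\{b = b_1 = 0\}$
that contains every generalized bicharacteristic which meets it. Let
\[
  \cC(z_1,z_0) = \text{closure of } \{ (\rho(z_1),\rho(z_0)) \, : \,
    \rho \text{ a generalized bicharacteristic in } \Sigma \} .
\]
Write $P_\kappa$ and $E_\kappa$ for $P$ and $E$ with $B$ replaced by
$\kappa B$. For $\kappa > 0$ this does not affect $\Sigma$ or $\cC$.

\begin{theorem} \label{th:main}
Assume (i), (ii) and (iii), and let $z_0 < z_1$ be in $J$.\\[.5ex]
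(a) $\WF'(E_\kappa(z_1,z_0)) \subset \cC(z_1,z_0)$ for every
$\kappa > 0$.\\[.5ex]
(b) For every $\kappa > 0$ outside a countable set,
\[
  \WF'(E_\kappa(z_1,z_0)) = \cC(z_1,z_0) .
\]
Moreover, for each $(\rho_1,\rho_0) \in \cC(z_1,z_0)$ there is then a
$u_0 \in L^2$ with $\WF(u_0) = \{\rho_0\}$ and
$\rho_1 \in \WF(E_\kappa(z_1,z_0) u_0)$.
\end{theorem}

\begin{corollary} \label{cor:smoothing}
Assume (i), (ii) and (iii). Then $E(z_1,z_0)$ is smoothing for all
$z_0 < z_1$ if and only if $\Sigma$ is empty.
\end{corollary}

The set $\Sigma$ can be computed from the Taylor series of the symbols
(Lemma~\ref{lem:leaves}). The corollary is a pseudodifferential form of
H\"ormander's theorem and of its converse for analytic coefficients
\cite{Ho67,De,OR}. Theorem~\ref{th:main} is false without (iii), so for
smooth symbols we obtain only an upper bound. We do not know whether
exceptional values of $\kappa$ actually occur.

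The upper bounds combine known tools. These are Davies' method of
exponential weights \cite{Da}, microlocal weights of logarithmic size as
in \cite{KW,Ch}, and Kohn's commutator argument \cite{Ko}. Our weights
are value functions of (\ref{eq:control}) and vary with the frequency.
The obstacle to a lower bound is that contributions of different paths
could cancel. We avoid it by continuing $E_\kappa$ holomorphically to
small, almost imaginary $\kappa$. There the equation is of Schr\"odinger
type, and a singularity can be sent along one chosen curve without decay.

Section~\ref{sec:wellposed} deals with the initial value problem for
complex $\kappa$, and Theorem~\ref{th:smooth} is proved in
section~\ref{sec:weights}. The geometry of $\Sigma$ is the topic of
section~\ref{sec:geometry}. The two parts of Theorem~\ref{th:main} are
proved in sections~\ref{sec:upper} and~\ref{sec:lower}, and
section~\ref{sec:examples} gives examples. Throughout, $\|\cdot\|_s$ is
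the norm of $H^s(X)$, $\|\cdot\| = \|\cdot\|_0$, and
$\Lambda = (1-\Delta)^{1/2}$. Unimportant constants are all called $C$.

\section{Well-posedness\label{sec:wellposed}}

By homogeneity (ii) implies $b \geq 0$. Evaluating (ii) at $\xi/2$ gives
$b/2 + b_1 \geq -2K$, and therefore
\begin{equation} \label{eq:bb1}
  b + |b_1| \leq 3(b + b_1) + 8K .
\end{equation}
The Fefferman--Phong inequality (\cite{FP}, \cite[section 18.6]{Ho})
states that a selfadjoint operator whose local Weyl symbols are in
$S^2_{1,0}$ and bounded below is itself bounded below. The bound is
uniform for bounded sets of symbols with a common lower bound. The Weyl
symbol of $B$ is $b + b_1$ modulo $S^0$. Adding a constant to $B$
multiplies $E_\kappa$ by a scalar, so from now on we assume $B \geq 1$.
We put $\|v\|_B^2 = (Bv,v)$.

\begin{lemma} \label{lem:FP}
(a) If the principal symbol of $Q \in \Psi^1$ satisfies $|q|^2 \leq Cb$,
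then $\|Qv\| \leq C \|v\|_B$. In particular
$\|[B,T]v\|_{-\mu} \leq C \|v\|_B$ for $T \in \Psi^\mu$.\\
(b) There is a $c_0 > 0$ such that $(Tv,v) \leq \|v\|_B^2 + C\|v\|^2$ for
selfadjoint $T$ with real symbol $t$ in a bounded subset of $S^1_{1,0}$,
provided that $t \leq c_0 |\xi| \beta$ for $|\xi| \geq 1$.
\end{lemma}

\begin{proof}
In (a) we may suppose that $Q$ is selfadjoint with vanishing subprincipal
symbol. The Weyl symbol of $B - \epsilon Q^2$ is then
$b + b_1 - \epsilon q^2$ modulo $S^0$, which is bounded below for small
$\epsilon$ by (\ref{eq:bb1}). This applies to $Q = \Lambda^{-\mu}[B,T]$,
because $|\dd b|^2 \leq Cb$ on $|\xi| = 1$. For (b) we use in the same
way that $|\xi| \beta \leq C(b + |b_1|)$ when $|\xi| \geq 1$.
\end{proof}

\begin{proposition} \label{prop:wellposed}
For $\Re \kappa > 0$ the initial value problem for $P_\kappa$ is well
posed in every $H^s$. As an operator on $L^2$, $E_\kappa(z_1,z_0)$ is a
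bounded holomorphic function of $\kappa$. For smooth $v$ we have
\begin{equation} \label{eq:duhamel}
  \| v(z_1) - E_\kappa(z_1,z_0) v(z_0) \|
  \leq C \int_{z_0}^{z_1} \| P_\kappa v \| \, \dd z ,
\end{equation}
with $C$ independent of $\kappa$, $z_0$ and $z_1$.
\end{proposition}

\begin{proof}
We have $\Lambda^s B \Lambda^{-s} = B + Q_s$ with $Q_s$ as in
Lemma~\ref{lem:FP}(a). Hence
\[
  \Re (\kappa (B + Q_s) v, v)
  \geq \Re \kappa \, \|v\|_B^2 - C_s |\kappa| \|v\|_B \|v\|
  \geq - C_s' \frac{|\kappa|^2}{\Re \kappa} \|v\|^2 ,
\]
where $C_0' = 0$. This yields energy estimates in each $H^s$ for
$P_\kappa$ and for its adjoint. Existence and uniqueness follow by the
duality argument of \cite[Theorem 23.1.2]{Ho}, as in
\cite[section 2]{Stolk}. For $s = 0$ the constants do not depend on
$\kappa$, which gives (\ref{eq:duhamel}). For smooth $u_0$,
\[
  (E_\kappa - E_{\kappa'})(z_1,z_0) u_0 = (\kappa' - \kappa)
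    \int_{z_0}^{z_1} E_\kappa(z_1,z) B E_{\kappa'}(z,z_0) u_0 \, \dd z .
\]
So $E_\kappa u_0$ is holomorphic. Together with the uniform bound this
implies holomorphy in the operator norm.
\end{proof}

\section{Weighted estimates\label{sec:weights}}

Let $\lambda$ run through the powers of $2$, and let $\Pi_\lambda$ be the
spectral projection of $\Lambda$ for $[\lambda/2,\lambda[$. Given
$\chi_0 \in \Psi^0$ and $u_0$ with $\|u_0\| \leq 1$, we set
$u_\lambda(z) = E(z,z_0) \chi_0 \Pi_\lambda u_0$. Then
\begin{equation} \label{eq:localized}
  \| \partial_z^j u_\lambda(z) \|_s \leq C_{j,s} \lambda^{s+2j} ,
  \qquad s \in \R .
\end{equation}
All estimates will be uniform in $u_0$. If
$\|\chi_1 u_\lambda(z_1)\| = \negl$, then by interpolation the same holds
in every $H^s$, and $\chi_1 E(z_1,z_0) \chi_0$ is smoothing.

For $0 < \delta \leq 1/30$ let $S_\delta$ consist of the
$\lambda$-dependent functions on $J \times Y$ with
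$|\partial^\alpha m| \leq C_\alpha \lambda^{\delta|\alpha|}$. Fix a
smooth $\theta : \R \to [0,1]$ with $\theta(t) = 0$ for $t \leq 1/2$ and
$\theta(t) = 1$ for $t \geq 1$. Let $\Op(m)$ be the operator with symbol
$m \, \theta(|\xi|/\sqrt\lambda)$, in a fixed quantization that makes
real symbols selfadjoint. These symbols are bounded in
$S^0_{1-2\delta,2\delta}$, and we use the following standard facts
\cite[chapter 18]{Ho}.
\begin{itemize}
\item For $m \in S_\delta$ and $\epsilon \geq 0$, the norm of
  $\Op(m) : H^\epsilon \to L^2$ is $O(\lambda^{-\epsilon/2})$.
\item Products and commutators, also with elements of $\Psi^\mu$, have
  the usual expansions. Each further term gains a factor
  $\lambda^{2\delta-1/2}$. Contributions from
  $|\xi| \leq \sqrt\lambda$ will be omitted. By (\ref{eq:localized}) with
  $s \to -\infty$, they are $\negl$ on $u_\lambda$ and on all functions
  obtained from it by our operators.
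\item If $r \in \lambda^{1/4} S_\delta$ and $r \leq C$, then
  $\Op(r) \leq C'$. Indeed the symbol has order $1/2$, and the sharp
  G\aa{}rding inequality gains $1 - 4\delta \geq 1/2$.
\end{itemize}
For a selfadjoint family $W$ we have
$W^2 B + B W^2 = 2 WBW + [W,[W,B]]$. Since $P u_\lambda = 0$, the
function $v = W u_\lambda$ therefore satisfies
\begin{multline} \label{eq:energy}
  \tfrac12 \partial_z \|v\|^2 + \|v\|_B^2 \\
  = \Re ([P_0 + R, W] u_\lambda, v) - \Re (Rv,v)
    - \tfrac12 ([W,[W,B]] u_\lambda, u_\lambda) .
\end{multline}
In the rest of this section $\delta = 1/30$ and $\tau = \lambda^{1/240}$,
so that $\tau^8 = \lambda^\delta$.

\begin{lemma} \label{lem:energy}
Suppose that on $[z_0,z_1] \times Y$ we have
$0 \leq \psi \leq C \log\lambda$,
$|\partial^\alpha \psi| \leq C_\alpha \lambda^{\delta|\alpha|}$ for
$\alpha \neq 0$, and
\begin{equation} \label{eq:subsolution}
  L\psi + \sum_j (F_j \psi)^2 \leq \tau \beta + C .
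\end{equation}
Then $W = \Op(\e^\psi)$ satisfies
$\|W u_\lambda(z_1)\| \leq C \|W u_\lambda(z_0)\| + \negl$.
\end{lemma}

\begin{proof}
The derivatives of $\e^{\pm\psi}$ are
$O(\lambda^{\delta|\alpha|} \e^{\pm\psi})$, and $\e^{\pm\psi}$ is
polynomially bounded in $\lambda$. So $W$ has a parametrix $W'$ with
leading symbol $\e^{-\psi}$, and $u_\lambda = W' v + \negl$. Insert this
in (\ref{eq:energy}). The leading symbols of $[P_0,W]$ and $[W,[W,B]]$
are $\e^\psi L\psi$ and $-\e^{2\psi} H_\psi^2 b$, where
$H_\psi^2 b \in \lambda^{3\delta} S_\delta$. The exponentials cancel in
every term of the expansions, and all terms but the leading ones are
bounded. Hence
\[
  \tfrac12 \partial_z \|v\|^2 + \|v\|_B^2
  \leq (\Op(L\psi + \tfrac12 H_\psi^2 b) v, v) + C \|v\|^2 + \negl .
\]
By (\ref{eq:squares}) we have, almost everywhere,
\[
  \tfrac12 H_\psi^2 b = \sum_j (F_j\psi)^2 + \sum_j f_j H_\psi^2 f_j
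  \leq \sum_j (F_j\psi)^2 + C \lambda^{3\delta} \sqrt\beta .
\]
As $6\delta < 1/4$, it follows that
$L\psi + \frac12 H_\psi^2 b - \lambda^{1/4} \beta \leq C$. We apply the
sharp G\aa{}rding inequality to this symbol, and Lemma~\ref{lem:FP}(b) to
$\Op(\lambda^{1/4}\beta)$. The result is
$\partial_z \|v\|^2 \leq C \|v\|^2 + \negl$.
\end{proof}

We will often use the following consequence of Gronwall's lemma. If
$\|c\|_{L^2}^2 \leq 4M \log\lambda$, then the forward and backward flows
of (\ref{eq:control}) have Lipschitz constant at most
\begin{equation} \label{eq:gronwall}
  \exp(C_M \sqrt{\log\lambda}) = \lambda^{o(1)} .
\end{equation}

\begin{proposition} \label{prop:gaussian}
Let $U_0 \subset Y$ be an open set containing the microsupport of
$\chi_0$, let $M > 0$, and let $m \in S_\delta$ be independent of $z$. If
$I_\tau \geq M \log\lambda$ on $\supp m \times U_0$ for large $\lambda$,
then $\|\Op(m) u_\lambda(z_1)\| = O(\lambda^{-M})$.
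\end{proposition}

\begin{proof}
Choose a smooth $\eta \geq 0$ that is $0$ near the microsupport of
$\chi_0$ and $1$ outside $U_0$. For $z \geq z_0$ let $\varphi(z,\rho)$ be
the minimum of $M \log\lambda$ and
\[
  \inf \Big( M \eta(\rho(z_0)) \log\lambda
    + \int_{z_0}^z (\tfrac14 |c|^2 + \tau\beta) \, \dd z' \Big) ,
\]
where the trajectories end at $\rho(z) = \rho$. Then $\varphi(z_0,\cdot)$
vanishes near the microsupport of $\chi_0$, and
$\varphi(z_1,\cdot) = M \log\lambda$ on $\supp m$.

Only controls with $\|c\|^2_{L^2} \leq 4M \log\lambda$ matter. Using one
control for two end points, we see from (\ref{eq:gronwall}) that
$\varphi$ has Lipschitz constant at most $\tau^2$ in $\rho$, for large
$\lambda$. Let $t > 0$. The zero control gives
$\varphi(z+t,\rho) \leq \varphi(z,\rho) + C\tau^2 t$. On $[z,z+t]$ a
control of norm $k$ costs at least $k^2/4$ and moves a point by at most
$C(t + k\sqrt t)$. Hence
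\[
  \varphi(z+t,\rho) - \varphi(z,\rho)
  \geq \inf_{k \geq 0} \big( k^2/4 - C\tau^2 (t + k\sqrt t) \big)
  \geq - C\tau^4 t .
\]
So $\varphi$ has Lipschitz constant $O(\tau^4)$ in all variables.
Prolonging trajectories with a constant control $c$ shows that
\[
  L\varphi + \sum_j c_j F_j\varphi \leq \tfrac14 |c|^2 + \tau\beta
\]
wherever $\varphi$ is differentiable. The choice $c_j = 2F_j\varphi$
gives $L\varphi + \sum_j (F_j\varphi)^2 \leq \tau\beta$.

Now mollify $\varphi$ on the scale $\tau^{-8}$ in coordinate patches,
using only later values of $z$, and glue with a fixed partition of unity.
Call the result $\psi$. Then $\psi - \varphi = O(\tau^{-4})$, and
$\partial^\alpha \psi = O(\tau^{8|\alpha|})$ for $\alpha \neq 0$. The
inequality for $\varphi$ is convex in $\dd\varphi$ and has Lipschitz
coefficients. By Jensen's inequality $\psi$ satisfies it with an error
$O(\tau^{-8} (\tau^4)^2)$, which is (\ref{eq:subsolution}).

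Lemma~\ref{lem:energy} now shows that $W u_\lambda(z_1)$ is bounded in
$L^2$, because $W u_\lambda(z_0)$ is. Finally $\Op(m) W'$ has norm
$O(\lambda^{-M})$ at $z = z_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:smooth}]
Let the convergence be uniform on the neighborhood $U_1 \times U_0$. Take
$\chi_0$ with microsupport in $U_0$, and let $\chi_1$ have a symbol $m$
with support in $U_1$. Proposition~\ref{prop:gaussian} applies for every
$M$, so $\chi_1 E \chi_0$ is smoothing.
\end{proof}

\section{The undamped set\label{sec:geometry}}

From here until section~\ref{sec:examples} we assume (iii). By the
Morrey--Grauert embedding theorem we may take the metric analytic, and we
may choose real analytic functions $\phi_1,\ldots,\phi_N$ on $Y$ whose
differentials span every cotangent space. Put $q_l = \{b,\phi_l\}$. Let
$\mathcal G$ be the set consisting of $\beta$ and all its iterated
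derivatives along $L, H_{q_1}, \ldots, H_{q_N}$.

Nagano's theorem \cite{Na} says that $J \times Y$ is partitioned into
connected immersed analytic submanifolds whose tangent spaces are spanned
by these analytic vector fields and their iterated brackets. These
\emph{leaves} are the orbits of the flows of the fields. Since $Lz = 1$,
the slices $\cO_z$ of a leaf $\cO$ are manifolds. We write $\Sigma_z$ for
the slices of $\Sigma$.

\begin{lemma} \label{lem:leaves}
(a) $\Sigma$ is the set of common zeros of $\mathcal G$, and it is a
union of leaves.\\
(b) The fields $F_j$ and $H_{\{b,\phi\}}$ are tangent to the leaves in
$\Sigma$. A trajectory that meets $\Sigma$ stays in one leaf. Every
generalized bicharacteristic in $\Sigma$ is a trajectory.\\
(c) If $\cO \subset \Sigma$ is a leaf, then the cone
$V \subset T^*X \setminus 0$ over $\cO_z$ is isotropic. The Hessian of
$b(z,\cdot)$ vanishes on the symplectic orthogonal $(TV)^\sigma$.
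\end{lemma}

\begin{proof}
We have $\{b,\phi\} = 2 \sum_j f_j F_j\phi$. At a zero of $b$ this gives
\begin{equation} \label{eq:atzero}
  H_{\{b,\phi\}} = 2 \sum_j (F_j\phi) F_j , \qquad
  \tfrac12 H_\phi^2 b = \sum_j (F_j\phi)^2 .
\end{equation}
The range of the tensor $\sum_j F_j \otimes F_j$ is the span of the
$F_j$. So at such a point the $F_j$, the $H_{q_l}$ and the
$H_{\{b,\phi\}}$ all span the same subspace of $TY$.

Let $\Sigma'$ be the set of common zeros of $\mathcal G$. Along an
integral curve of $L$ or $H_{q_l}$ through a point of $\Sigma'$, each
element of $\mathcal G$ is analytic with zero Taylor series. Hence
$\Sigma'$ is a union of leaves, and the fields in (b) are tangent to
these leaves. A trajectory or generalized bicharacteristic through a
point of $\Sigma'$ can be constructed locally inside the leaf. By
uniqueness, and because $\Sigma'$ is closed, it never leaves that leaf.
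In particular $\Sigma' \subset \Sigma$.

Conversely, $\Sigma$ is closed by maximality, and it is invariant under
the flow of $L$. Taking $\phi = \phi_l/\epsilon$ in
(\ref{eq:generalized}) and letting $\epsilon \to 0$, we see that it is
also invariant under the flow of $H_{q_l}$. So all elements of
$\mathcal G$ vanish on $\Sigma$. This proves (a) and (b), the last claim
in (b) being clear from (\ref{eq:atzero}).

The space $TV$ is spanned by the radial field and by fields $H_p$, where
$p$ is an iterated derivative of some $q_l$ along $L$ and the $H_{q_k}$.
The $q_l$ vanish on the cone over $\cO$, hence so does every $p$. Thus
$H_p \in (TV)^\sigma$, and $V$ is isotropic. The Hessian of $b$ on $V$ is
$2 \sum_j (\dd f_j)^2$, and $\dd f_j$ vanishes on $(TV)^\sigma$ because
$H_{f_j} \in TV$.
\end{proof}

The next lemma provides the phase function for section~\ref{sec:lower}.
The idea of adding penalties at the end points to obtain normal extremals
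is familiar from sub-Riemannian geometry, see \cite{Ag}.

\begin{lemma} \label{lem:eikonal}
Suppose that a trajectory in $\Sigma$ on $[z_0,z_1]$ starts in an open
set $U_0$ and ends in an open set $U_1$. Then there are a real smooth
$\phi$, a leaf $\cO \subset \Sigma$, and an integral curve of
$L + H_{\{b,\phi\}}$ in $\cO$ from $U_0$ to $U_1$, such that
\begin{equation} \label{eq:eikonal}
  L\phi + \tfrac12 H_\phi^2 b = 0
\end{equation}
on a neighborhood of this curve in $\cO$. In particular, the pair of end
points of any trajectory in $\Sigma$ belongs to $\cC(z_1,z_0)$.
\end{lemma}

\begin{proof}
Define the cost of a trajectory in $\Sigma$ as
\[
  g_0(\rho(z_0)) + \tfrac14 \int_{z_0}^{z_1} |c|^2 \, \dd z
  + g_1(\rho(z_1)) .
\]
Here $g_0,g_1 \geq 0$ are smooth, vanish at the respective end points of
the given trajectory, and exceed its cost outside $U_0$ and $U_1$. The
set $\Sigma_{z_0}$ is compact and (\ref{eq:control}) is affine in $c$, so
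weak compactness in $L^2$ yields a minimizer. It runs from $U_0$ to $U_1$
in some leaf $\cO$. Choose coordinates $(z,y)$ on $\cO$ near the
minimizer, and write it as $\bar y(z)$, with control $\bar c$.

In these coordinates $L = \partial_z + F_0 \cdot \partial_y$. Put
\[
  \cH(z,y,p) = F_0 \cdot p + \sum_{j \geq 1} (F_j \cdot p)^2 .
\]
This function is convex in $p$. It is smooth by (\ref{eq:atzero}),
although the $F_j$ need not be. On $\cO$ equation (\ref{eq:eikonal})
reads $\partial_z \phi + \cH(z,y,\partial_y\phi) = 0$. For a local
solution $\phi$ and any trajectory in its domain we have
\begin{equation} \label{eq:verification}
  \tfrac14 |c|^2 = \frac{\dd}{\dd z} \phi(z,y(z))
    + \sum_{j \geq 1} (\tfrac12 c_j - F_j\phi)^2 .
\end{equation}
The characteristics of $\phi$ are the trajectories with
$c_j = 2F_j\phi$.

Call $z' \in [z_0,z_1]$ good if on $[z',z_1]$ there is a $p(z)$ such that
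$(\bar y,p)$ solves Hamilton's equations for $\cH$, with
$p(z_1) = -\partial_y g_1$ and $\bar c_j = 2F_j \cdot p$. Clearly $z_1$
is good. We show that $z_0$ is good.

Let $z'$ be good and $z \in [z',z_1]$. For $y$ near $\bar y(z)$, follow
the smooth equation $\dot y = \cH_p(z,y,p(z))$ from $(z,y)$ up to $z_1$.
This is a trajectory with control $2F_j \cdot p$. Let $S(z,y)$ be its
cost, without the term $g_0$. Then $S$ is smooth, $S(z_1,\cdot) = g_1$,
and
\[
  \partial_z S + \cH_p \cdot (\partial_y S + p) - \cH = 0 ,
\]
where $\cH$ and $\cH_p$ are evaluated at $(z,y,p(z))$. Differentiate in
$y$ and use $\dot p = -\cH_y$. Along $\bar y$ this gives a homogeneous
linear equation for $\partial_y S + p$, so $\partial_y S = -p$ there.

Next solve (\ref{eq:eikonal}) near $(z',\bar y(z'))$ with
$\phi(z',\cdot) = -S(z',\cdot)$. Starting from a point of the minimizer
shortly before $z'$, one may follow the characteristic of $\phi$ up to
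$z'$ and then the trajectory that defines $S$. By (\ref{eq:verification})
this lowers the cost unless $\bar c_j = 2F_j\phi$. So if $z' > z_0$, the
points slightly to the left of $z'$ are good. Moreover
$|\dot p| \leq C(1 + |\bar c|)|p|$, since the $F_j$ are Lipschitz. Hence
$p$ stays bounded, and the set of good points is closed. Thus $z_0$ is
good, and $S$ is smooth near the whole minimizer.

The function $g_0 + S(z_0,\cdot)$ is minimal at $\bar y(z_0)$, so
$p(z_0) = \partial_y g_0$. We now solve (\ref{eq:eikonal}) forward, with
$\phi(z_0,\cdot) = g_0$. The curve $(\bar y,p)$ is one of the
characteristics. A smooth solution exists near $\bar y$ as long as
$\Omega(z) = \partial_y^2 \phi(z,\bar y(z))$ stays bounded. This matrix
satisfies
\[
  \dot\Omega = - \cH_{yy} - \cH_{yp}\Omega - \Omega\cH_{py}
    - \Omega\cH_{pp}\Omega .
\]
As $\cH_{pp} \geq 0$, it is bounded above by the solution of a linear
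equation. Furthermore $\phi(z,y) + S(z,y)$ is the cost of a trajectory
through $(z,y)$, so it is minimal at $y = \bar y(z)$. This gives the
lower bound $\Omega \geq -\partial_y^2 S$. Hence $\phi$ exists near the
whole minimizer.

A small neighborhood of the curve in $\cO$ is embedded in $J \times Y$,
so we can extend $\phi$ smoothly. By (\ref{eq:atzero}) the minimizer is
an integral curve of $L + H_{\{b,\phi\}}$.
\end{proof}

\section{Localization near the undamped set\label{sec:upper}}

In the two lemmas of this section, norms and inner products include an
integration over $z \in J$. For $v \in C_0^\infty(J \times X)$ put
$\mathcal N(v) = \|Pv\| + \|v\|$. Since $P_0$ is skew adjoint,
\begin{equation} \label{eq:basic}
  \|v\|_B^2 = \Re((P-R)v,v) \leq C \mathcal N(v)^2 .
\end{equation}
A real $g \in C^\infty(\overline J \times Y)$ is called a
\emph{multiplier} of exponent $\epsilon \in \, ]0,1]$ if
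$\|Gv\|_\epsilon \leq C \mathcal N(v)$, where $G \in \Psi^0$ is
selfadjoint with principal symbol $g$. The choice of $G$ does not matter,
and the multipliers form an ideal. The following is Kohn's argument
\cite{Ko}.

\begin{lemma} \label{lem:kohn}
Every element of $\mathcal G$ is a multiplier.
\end{lemma}

\begin{proof}
The function $\beta$ is a multiplier of exponent $1/2$, by
Lemma~\ref{lem:FP}(b) and (\ref{eq:basic}). Let $g$ be a multiplier of
exponent $\epsilon$. Let $T$ be $P_0$ or $\ii Q_l$, where
$Q_l \in \Psi^1$ is selfadjoint with principal symbol $q_l$. Then
$G' = [T,G]$ has principal symbol $Lg$ or $H_{q_l} g$. With
$S = \Lambda^{\epsilon/2} G'$ we have
\[
  \|G'v\|_{\epsilon/4}^2 = ([T,G]v,Sv)
  = - (Gv,[T,S]v) - (S^*Gv,Tv) - (Tv,GSv) .
\]
The first term on the right is $O(\mathcal N(v)^2)$. Let $Z$ be $S^*G$ or
$GS$. Then $Z \in \Psi^{\epsilon/2}$ and
$\|Zv\|_{\epsilon/2} \leq C \mathcal N(v)$. It remains to show that
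$|(Tv,Zv)| \leq C \mathcal N(v)^2$.

For $T = \ii Q_l$ this follows from Lemma~\ref{lem:FP}(a). For
$T = P - B - R$ it suffices to bound $\|Zv\|_B$ by $C \mathcal N(v)$. By
(\ref{eq:basic}) and Lemma~\ref{lem:FP}(a),
\[
  \|Zv\|_B^2 = \Re(Z(P-R)v,Zv) + \Re([P_0+B,Z]v,Zv)
  \leq C \mathcal N(v) \|Zv\|_{\epsilon/2} .
\]
So $Lg$ and $H_{q_l} g$ are multipliers of exponent $\epsilon/4$.
\end{proof}

\begin{lemma} \label{lem:localization}
Let $g \geq 0$ be a multiplier of exponent $\epsilon$, and let
$\delta = \min(\epsilon/10,1/30)$. Suppose that $m \in S_\delta$ is real,
and that on its support $g \geq \lambda^{-\delta}/C$ and $z$ stays in a
fixed compact subset of $J \cap \{z > z_0\}$. Then
$\Op(m) u_\lambda = \negl$ in $L^2(X)$, uniformly in $z$.
\end{lemma}

\begin{proof}
Assume that $\|\Op(m) u_\lambda\| = O(\lambda^{-k})$ for all such $m$.
This is true for $k = 0$, and we show that $k$ can be increased by
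$\delta$.

Given $m$, there is an $m'$ of the same kind with $m' = 1$ on $\supp m$.
Put $v = \Op(m) u_\lambda$ and $v' = \Op(m') u_\lambda$. Integrating
(\ref{eq:energy}) with $W = \Op(m)$ gives
\[
  \|v\|_B^2 \leq C \lambda^{3\delta} \|v'\|^2 + \negl
  = O(\lambda^{3\delta-2k}) .
\]
The same bound holds for $\|v'\|_B^2$. We can write
$\{b,m\} = \sum_l m_l q_l$, with $m_l \in \lambda^\delta S_\delta$
supported in $\supp m$. Since $Pv = [P,\Op(m)] u_\lambda$, we obtain
\[
  \mathcal N(v) \leq C \lambda^\delta \sum_l \|Q_l v'\|
    + C \lambda^{2\delta} \|v'\| + \negl = O(\lambda^{3\delta-k}) .
\]
Finally $m'/g \in \lambda^\delta S_\delta$, and
$v - \Op(m'/g) G v$ has norm $O(\lambda^{2\delta-1/2-k})$. Therefore
\[
  \|v\| \leq C \lambda^{\delta-\epsilon/2} \|Gv\|_\epsilon
    + O(\lambda^{2\delta-1/2-k}) = O(\lambda^{-k-\delta}) .
\]
By induction $\|v\| = \negl$. The estimate for fixed $z$ follows, because
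$\partial_z v$ is polynomially bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
We may take $\kappa = 1$. Rings of analytic germs are Noetherian and $Y$
is compact, so finitely many elements of $\mathcal G$ have
$\Sigma_{z_1}$ as their common zero set at $z = z_1$. The sum $g$ of
their squares is a multiplier. Take $\delta$ as in
Lemma~\ref{lem:localization}.

Let $U_0,U_1$ be open sets such that the closure of $U_1 \times U_0$ does
not meet $\cC(z_1,z_0)$. Let $\chi_0$ have microsupport in $U_0$, and let
$\chi_1$ have a real symbol $\eta$ with support in $U_1$. By
Lemma~\ref{lem:localization},
\[
  \chi_1 u_\lambda(z_1) = \Op(m) u_\lambda(z_1) + \negl , \qquad
  m = \eta \, \big( 1 - \theta(\lambda^\delta g(z_1,\cdot)) \big) .
\]
If $\Sigma_{z_1}$ is empty, then $m = 0$ for large $\lambda$. Otherwise
we use the \L{}ojasiewicz inequality
$g(z_1,\rho) \geq C^{-1} \dist(\rho,\Sigma_{z_1})^C$, see \cite{BM}. It
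shows that $\supp m$ lies within distance $O(\lambda^{-\delta'})$ of
$\Sigma_{z_1}$, for some $\delta' > 0$.

Fix $M$. Suppose that for arbitrarily large $\lambda$ some control with
$\|c\|_{L^2}^2 \leq 4M \log\lambda$ leads from a point of $U_0$ to a
point of $\supp m$. Run the same control backward from a nearest point of
$\Sigma_{z_1}$. The new trajectory lies in $\Sigma$ by
Lemma~\ref{lem:leaves}, so its pair of end points is in $\cC(z_1,z_0)$ by
Lemma~\ref{lem:eikonal}. By (\ref{eq:gronwall}) this pair is within
distance $\lambda^{-\delta'+o(1)}$ of $U_1 \times U_0$, which is a
contradiction. Hence Proposition~\ref{prop:gaussian} applies for every
$M$, and $\chi_1 E \chi_0$ is smoothing.
\end{proof}

\section{Construction of singular solutions\label{sec:lower}}

We first find high frequency functions on which $B$ stays bounded. They
are concentrated on an isotropic manifold, with the scaling of the
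Hermite operators of Boutet de Monvel \cite{BdM1}. We use that the
subprincipal symbol at a double characteristic is invariant under
conjugation by an elliptic Fourier integral operator. This follows from
the transport equation in \cite[Theorem 25.2.4]{Ho}.

\begin{lemma} \label{lem:states}
Let $V$ be a conic isotropic submanifold of $T^*X \setminus 0$. Let
$\widetilde B(z) \geq 0$ be a smooth family of selfadjoint operators in
$\Psi^2$, for $z$ in a compact interval. Suppose that the principal and
subprincipal symbols vanish on $V$, and that the Hessian of the principal
symbol vanishes on $(TV)^\sigma$. Then there are $e_h \in C^\infty(X)$
such that, as $h \to 0$,
\[
  \|e_h\| \to 1 , \qquad \|\widetilde B(z) e_h\| \leq C , \qquad
  \|T e_h\| \to 0 ,
\]
for every $T \in \Psi^0$ whose principal symbol vanishes on $V$.
\end{lemma}

\begin{proof}
Let $k = \dim V$, and split $x = (x',x'')$, $\xi = (\xi',\xi'')$ in
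$\R^k \times \R^{n-k}$. Near a point of $V$ there are homogeneous
symplectic coordinates in which $V = \{x = 0, \xi'' = 0\}$, see
\cite[section 21.2]{Ho}. Let $\cF$ be a corresponding Fourier integral
operator of order $0$, with compactly supported kernel. We take $\cF$
microlocally unitary near the points of $V$ with $\xi'$ in the closure of
a small open set $\omega$. Put $B' = \cF^* \widetilde B \cF \geq 0$.

Give $x'$ weight $2$, give $x''$ and $\xi''$ weight $1$, and give $\xi'$
weight $0$. The principal symbol $b' \geq 0$ of $B'$ vanishes on $V$, and
its Hessian vanishes on $(TV)^\sigma = \{\dd x' = 0\}$. Being
semidefinite, this Hessian involves only $\dd x'$. The cubic terms in
$(x'',\xi'')$ are absent, also because $b' \geq 0$. So $b'$ vanishes on
$V$ to weighted order $4$. The left symbol $p$ of $B'$ has a part of
degree one, which is the subprincipal symbol plus
$\frac{1}{2\ii} \sum_j \partial_{x_j} \partial_{\xi_j} b'$. This part
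vanishes on $V$. Taylor's formula gives
\[
  p(hx', \sqrt h x'', \xi'/h, \xi''/\sqrt h)
  = h^{-1/2} \ell(x,\xi) + r_h(x,\xi)
\]
for $\xi' \in \omega$ and bounded $\xi''$. Here $\ell$ is linear in
$(x'',\xi'')$, with coefficients depending on $\xi'$ and $z$. All
derivatives of $r_h$ are $O((1+|x|)^4)$, uniformly in $h$ and $z$.

Let $\mathcal D$ be the space of $v$ with
$\widehat v \in C_0^\infty(\omega \times \R^{n-k})$, and set
\[
  v_h(x) = h^{-k/2-(n-k)/4} \, v(x'/h, x''/\sqrt h) .
\]
For $v \in \mathcal D$, integration by parts shows that $r_h(x,D) v$ is
bounded in $L^2$. Hence
\[
  0 \leq (B' v_h, v_h) = h^{-1/2} (\ell(x,D) v, v) + O(1) ,
\]
so $\ell(x,D) \geq 0$ on $\mathcal D$. This operator maps $\mathcal D$
into itself and changes sign under $x'' \mapsto -x''$. It is therefore
zero, and $B' v_h$ is bounded.

Take $e_h = \cF v_h$ with $\|v\| = 1$. The first two claims follow. For
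the third, the rescaled symbol of $\cF^* T \cF$ is bounded with all its
derivatives for $\xi \in \supp \widehat v$, and it tends to zero locally
uniformly there.
\end{proof}

\begin{proposition} \label{prop:noncompact}
Let the principal symbols of $\chi_0,\chi_1 \in \Psi^0$ be equal to $1$
on open sets $U_0,U_1$, and suppose that $U_1 \times U_0$ meets
$\cC(z_1,z_0)$. Then $\chi_1 E_\kappa(z_1,z_0) \chi_0$ fails to be
compact on $L^2$ for some $\kappa$ with $\Re\kappa > 0$.
\end{proposition}

\begin{proof}
Take $\phi$ and $\cO$ from Lemma~\ref{lem:eikonal}. Let
$\Theta \in \Psi^0$ be selfadjoint with principal symbol $\phi$. The
operator $Q = \ii[B,\Theta]$ is selfadjoint with principal symbol
$\{b,\phi\}$. For fixed $\nu > 0$, the operator
$G_\nu = \exp(\ii\Theta/\nu)$ is unitary and belongs to $\Psi^0$.
Taylor's formula for the conjugation gives, modulo $\Psi^{-1}$,
\[
  G_\nu^{-1} P_0 G_\nu \equiv P_0 + \frac{\ii}{\nu} [P_0,\Theta] , \qquad
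  G_\nu^{-1} B G_\nu
    \equiv B + \frac1\nu Q + \frac{\ii}{2\nu^2} [Q,\Theta] .
\]
It follows that
\begin{equation} \label{eq:conjugated}
  G_\nu^{-1} P_{\ii\nu} G_\nu = (P_0 + \ii Q + R) + \ii\nu B + T_\nu ,
\end{equation}
where $T_\nu \in \Psi^0$ has principal symbol
$\ii\nu^{-1} (L\phi + \frac12 H_\phi^2 b)$.

The operators $P_0 + \ii Q + R$ and $P_0 + \ii Q$ are first order
hyperbolic and do not depend on $\nu$. Let $\mathcal U(z)$ and
$\mathcal U_0(z)$ be their solution operators from $z_0$. Both are
invertible Fourier integral operators associated with the flow $\Phi_z$
of $L + H_{\{b,\phi\}}$. The second is unitary, and
$\mathcal U = Z \, \mathcal U_0$ with $Z \in \Psi^0$.

Let $V$ be the cone over a small neighborhood in $\cO_{z_0}$ of the
starting point of the curve in Lemma~\ref{lem:eikonal}. We can arrange
that $V$ lies over $U_0$, that $\Phi_{z_1}(V)$ lies over $U_1$, and that
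(\ref{eq:eikonal}) holds on $\Phi_z(V)$ for all $z \in [z_0,z_1]$. The
canonical map $\Phi_z$ takes $V$ onto an open part of the cone over
$\cO_z$. By Lemma~\ref{lem:leaves}(c) and Egorov's theorem,
$\widetilde B = \mathcal U_0^* B \, \mathcal U_0$ satisfies the
hypotheses of Lemma~\ref{lem:states}. With $e_h$ from that lemma, put
$w_h(z) = \mathcal U(z) e_h$. From $BZ = ZB + [B,Z]$ and
Lemma~\ref{lem:FP}(a) we get
\begin{equation} \label{eq:wh}
  \|B w_h(z)\| \leq C , \qquad \|w_h(z_1)\| \geq 1/C ,
\end{equation}
for small $h$. Egorov's theorem also shows that $\|T w_h(z)\| \to 0$
whenever the principal symbol of $T \in \Psi^0$ vanishes on $\Phi_z(V)$.
In particular this holds for $T_\nu$.

Let $v_h = G_\nu w_h$ and $\kappa = \epsilon + \ii\nu$ with
$\epsilon > 0$. As before $\|B v_h\| \leq C_\nu$. So
(\ref{eq:conjugated}), (\ref{eq:duhamel}) and dominated convergence give
\[
  \limsup_{h \to 0} \| v_h(z_1) - E_\kappa(z_1,z_0) v_h(z_0) \|
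  \leq C (\nu + C_\nu \epsilon) ,
\]
with $C$ independent of $\nu$ and $\epsilon$. Both
$(1-\chi_0) v_h(z_0)$ and $(1-\chi_1) v_h(z_1)$ tend to zero. Choose
first $\nu$ and then $\epsilon$ small. By (\ref{eq:wh}) the norm of
$\chi_1 E_\kappa \chi_0 v_h(z_0)$ then stays away from zero. But
$v_h(z_0)$ tends weakly to zero, since $\Lambda^{-1} e_h \to 0$. So
$\chi_1 E_\kappa \chi_0$ is not compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
Choose a countable family in $\Psi^0$ that contains, for each point of
$Y$, operators with arbitrarily small microsupport and with principal
symbol $1$ near that point. Consider a pair $\chi_0,\chi_1$ from this
family to which Proposition~\ref{prop:noncompact} applies. The class of
$\chi_1 E_\kappa \chi_0$ modulo compact operators is a Banach space
valued holomorphic function on $\Re\kappa > 0$, and it is not identically
zero. So its zeros are isolated. We discard these zeros for all such
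pairs.

Let $\kappa > 0$ be one of the remaining values, and let
$(\rho_1,\rho_0) \in \cC(z_1,z_0)$. Then $\chi_1 E_\kappa \chi_0$ is not
compact for any $\chi_0,\chi_1$ that are elliptic at $\rho_0,\rho_1$. In
particular $(\rho_1,\rho_0) \in \WF'(E_\kappa)$.

For the last claim consider the Fr\'echet space of $u \in L^2$ with
$\WF(u) \subset \{\rho_0\}$. Suppose that
$\rho_1 \notin \WF(E_\kappa u)$ for all its elements. By Baire's theorem
there is a $\chi_1$, elliptic at $\rho_1$, such that on this space
\[
  \|\chi_1 E_\kappa u\|_1 \leq C (\|u\| + \|Tu\|_s) ,
\]
for some $s$ and some $T \in \Psi^0$ whose microsupport does not contain
$\rho_0$. Apply this to $u = \chi_0 v$, with $v$ smooth and with $\chi_0$
elliptic at $\rho_0$ and $T\chi_0$ smoothing. It follows that
$\chi_1 E_\kappa \chi_0$ maps $L^2$ continuously into $H^1$. Then it is
compact, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smoothing}]
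If $\Sigma$ is empty we use Theorem~\ref{th:main}(a). Otherwise take a
leaf in $\Sigma$, and construct $w_h$ as in
Proposition~\ref{prop:noncompact} with $\phi = 0$ and $\Theta = 0$. Then
$P w_h = B w_h$ is bounded, so
$\|w_h(z_1) - E(z_1,z_0) e_h\| \leq C(z_1-z_0)$. Hence $E(z_1,z_0)$ is
not compact when $z_1 - z_0$ is small.
\end{proof}

\section{Examples\label{sec:examples}}

\emph{Flat dissipation.} Suppose that $|F_j| \leq C\beta^\epsilon$ with
$0 < \epsilon \leq 1/2$. This is so for the symbols of order two built
from $\exp(-1/y)$ in \cite[section 7]{Stolk}, and also when $b = 0$ and
$b_1 \geq 0$. On a trajectory of action $O(\log\tau)$, both
$\int |c| \beta^\epsilon \dd z$ and $\int \beta \, \dd z$ tend to zero as
$\tau \to \infty$. Theorem~\ref{th:smooth} then gives the known
conclusion that singularities travel only along bicharacteristics on
which the dissipation vanishes.

\medskip\noindent
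\emph{Drift and diffusion.} On $\T^3$ let
$P = \partial_z + \sin x_1 \, \partial_{x_2} - \partial_{x_1}^2$. Then
$\Sigma = \{\xi_1 = \xi_2 = 0\}$. Two points of this set are related by
$\cC(z_1,z_0)$ exactly when they have the same $x_3$, the same sign of
$\xi_3$, and $x_2$ coordinates at distance at most $z_1 - z_0$. So
singularities spread with infinite speed in $x_1$ and with speed one in
$x_2$.

\medskip\noindent
\emph{The closure in the definition of $\cC$.} On $\T^2$ let $A = 0$ and
$B = \sin^2 x_2 \, D_{x_1}^2$. Then
$\Sigma = \{\xi_1 \sin x_2 = 0\}$. Every generalized bicharacteristic
through a point with $x_2 = \xi_1 = 0$ is constant. Still, $\cC$ relates
any two such points with the same sign of $\xi_2$, by passage to the
limit from $x_2 \neq 0$. By Theorem~\ref{th:main}(b), an isolated
singularity at one of them can produce a singularity at the other.

\medskip\noindent
\emph{The role of analyticity.} On $\T^2$ let $A = R = 0$ and
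\[
  B = D_{x_1}^2 + \exp(-1/\sin^2 x_1) \, D_{x_2}^2 ,
\]
an operator of the type studied by Kusuoka and Stroock \cite{KS}. Here
$\Sigma$ is empty. Test $B$ on $\e^{\ii k x_2}$ times a bump function
supported in $|x_1| \leq (2 \log k)^{-1/2}$. This shows that $B$ has an
eigenvalue $O(\log k)$ at frequency $k$ in $x_2$. So $E_\kappa$ is not
smoothing for any $\kappa > 0$, and (iii) cannot be omitted from
Theorem~\ref{th:main}.

\begin{thebibliography}{99}

\bibitem{Ag} A.~Agrachev, Any sub-Riemannian metric has points of
smoothness, \emph{Dokl. Math.} 79 (2009), 45--47.

\bibitem{Am} K.~Amano, Stochastic representation and singularities of
solutions of second order equations with semidefinite characteristic
form, \emph{Trans. Amer. Math. Soc.} 286 (1984), 295--312.

\bibitem{BM} E.~Bierstone and P.~D. Milman, Semianalytic and subanalytic
sets, \emph{Publ. Math. IH\'ES} 67 (1988), 5--42.

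\bibitem{Bo} J.-M. Bony, Sommes de carr\'es de fonctions d\'erivables,
\emph{Bull. Soc. Math. France} 133 (2005), 619--639.

\bibitem{BdM1} L.~Boutet de Monvel, Hypoelliptic operators with double
characteristics and related pseudo-differential operators, \emph{Comm.
Pure Appl. Math.} 27 (1974), 585--639.

\bibitem{BdM2} L.~Boutet de Monvel, Propagation des singularit\'es des
solutions d'\'equations analogues \`a l'\'equation de Schr\"odinger, in
\emph{Lecture Notes in Math.} 459, Springer, 1975, 1--14.

\bibitem{Ch} M.~Christ, Hypoellipticity in the infinitely degenerate
regime, in \emph{Complex Analysis and Geometry}, de Gruyter, 2001,
59--84.

\bibitem{Da} E.~B. Davies, Explicit constants for Gaussian upper bounds
on heat kernels, \emph{Amer. J. Math.} 109 (1987), 319--333.

\bibitem{De} M.~Derridj, Un probl\`eme aux limites pour une classe
d'op\'erateurs du second ordre hypoelliptiques, \emph{Ann. Inst. Fourier}
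21 (1971), 99--148.

\bibitem{FP} C.~Fefferman and D.~H. Phong, On positivity of
pseudo-differential operators, \emph{Proc. Nat. Acad. Sci. USA} 75
(1978), 4673--4674.

\bibitem{Gr} A.~Grigis, Propagation des singularit\'es pour des
op\'erateurs pseudodiff\'erentiels \`a caract\'eristiques doubles,
\emph{Journ\'ees \'Equations aux d\'eriv\'ees partielles} (1979),
exp.~16.

\bibitem{Gu} P.~Guan, $C^2$ a priori estimates for degenerate
Monge--Amp\`ere equations, \emph{Duke Math. J.} 86 (1997), 323--346.

\bibitem{HPS} M.~Hitrik and K.~Pravda-Starov, Spectra and semigroup
smoothing for non-elliptic quadratic operators, \emph{Math. Ann.} 344
(2009), 801--846.

\bibitem{Ho67} L.~H\"ormander, Hypoelliptic second order differential
equations, \emph{Acta Math.} 119 (1967), 147--171.

\bibitem{Ho} L.~H\"ormander, \emph{The Analysis of Linear Partial
Differential Operators III, IV}, Springer, 1985.

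\bibitem{II} C.~Iwasaki and N.~Iwasaki, Parametrix for a degenerate
parabolic equation and its application to the asymptotic behavior of
spectral functions for stationary problems, \emph{Publ. RIMS} 17 (1981),
577--655.

\bibitem{KW} K.~Kajitani and S.~Wakabayashi, Propagation of singularities
for several classes of pseudodifferential operators, \emph{Bull. Sci.
Math.} 115 (1991), 397--449.

\bibitem{Ko} J.~J. Kohn, Pseudo-differential operators and
hypoellipticity, \emph{Proc. Sympos. Pure Math.} 23 (1973), 61--69.

\bibitem{KS} S.~Kusuoka and D.~Stroock, Applications of the Malliavin
calculus II, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA} 32 (1985), 1--76.

\bibitem{La} R.~Lascar, Propagation des singularit\'es des solutions
d'\'equations pseudo-diff\'erentielles quasi homog\`enes, \emph{Ann.
Inst. Fourier} 27 (1977), 79--123.

\bibitem{MS} A.~Melin and J.~Sj\"ostrand, Fourier integral operators with
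complex phase functions and parametrix for an interior boundary value
problem, \emph{Comm. Partial Differential Equations} 1 (1976), 313--400.

\bibitem{Na} T.~Nagano, Linear differential systems with singularities
and an application to transitive Lie algebras, \emph{J. Math. Soc. Japan}
18 (1966), 398--404.

\bibitem{OR} O.~A. Oleinik and E.~V. Radkevich, \emph{Second Order
Equations with Nonnegative Characteristic Form}, Plenum, 1973.

\bibitem{Sj} J.~Sj\"ostrand, Propagation of singularities for operators
with multiple involutive characteristics, \emph{Ann. Inst. Fourier} 26
(1976), 141--155.

\bibitem{Stolk} C.~C. Stolk, Parametrix for a hyperbolic initial value
problem with dissipation in some region, arXiv preprint, December 2003.

\bibitem{Wa} P.~Wahlberg, Propagation of polynomial phase space
singularities for Schr\"odinger equations with quadratic Hamiltonians,
arXiv:1411.6518.

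\end{thebibliography}

\end{document}
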